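\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lra}{\Leftrightarrow}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of the $L^2$-cutoff criterion]{A short proof of the $L^2$-cutoff criterion for reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hsu and Sheu characterized the $L^2$-cutoff of reversible Markov chains with given initial distributions by a product condition, in which the spectral gap is replaced by an eigenvalue depending on a threshold. We give a short and self-contained proof of their theorem, including both estimates on the mixing time and the general version for Laplace transforms. The idea is to use the threshold as a variable of integration. The cutoff and its window then follow from one application of the bounded convergence theorem, and the cutoff time is located by integrating a power function.
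\end{abstract}

\maketitle

\section{Introduction}

Let $(\mu,\mathcal{S},L,\pi)$ denote an irreducible continuous time Markov chain with initial distribution $\mu$, finite state space $\mathcal{S}$, generator $L$ and stationary distribution $\pi$. Its $L^2$-distance and $L^2$-mixing time are
\[
 d_2(\mu,t)=\|\mu e^{tL}/\pi-1\|_{L^2(\pi)},\qquad
 T_2(\mu,\epsilon)=\min\{t\ge 0\mid d_2(\mu,t)\le\epsilon\}.
\]
Suppose that the chain is reversible. Then $-L$ has eigenvalues $0=\lambda_0<\lambda_1\le\cdots\le\lambda_{|\mathcal{S}|-1}$ and corresponding real eigenvectors $\phi_0=\mathbf{1},\phi_1,\dots,\phi_{|\mathcal{S}|-1}$, orthonormal in $L^2(\pi)$. With $\mu(\phi)=\sum_y\mu(y)\phi(y)$, the density $\mu e^{tL}/\pi$ equals $\sum_i\mu(\phi_i)e^{-t\lambda_i}\phi_i$, so that
\begin{equation}\label{eq-spectral}
 d_2(\mu,t)^2=\sum_{i\ge 1}|\mu(\phi_i)|^2e^{-2t\lambda_i}.
\end{equation}

For a family $\mathcal{F}=(\mu_n,\mathcal{S}_n,L_n,\pi_n)_{n=1}^\infty$ of such chains, the above quantities are written as $d_{n,2}$, $T_{n,2}$, $\lambda_{n,i}$ and $\phi_{n,i}$. The family has an \emph{$L^2$-cutoff}, with cutoff time $t_n>0$, if
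\begin{equation}\label{eq-cutoff}
 \lim_{n\ra\infty}d_{n,2}(\mu_n,at_n)=\begin{cases}0&\text{for }a>1,\\ \infty&\text{for }0<a<1.\end{cases}
\end{equation}

The study of cutoffs goes back to Aldous, Diaconis and Shahshahani \cite{AD86,DS81}. Peres suggested in 2004 that a cutoff should occur exactly when the product of the mixing time and the spectral gap diverges. This fails in general, but Chen and Saloff-Coste \cite{CSal08} confirmed it for reversible chains in the maximal $L^p$-distance with $p>1$. For the total variation, Pedrotti and Salez \cite{PS26} recently obtained a sufficient condition by replacing the gap with a local Poincar\'e constant. For the $L^2$-distance from a given initial distribution, one has to discard small eigenvalues that carry little weight in (\ref{eq-spectral}). A criterion of this kind was found in \cite{CSal10}; it consists of a product condition and a side condition on the discarded terms. Chen, Hsu and Sheu removed the side condition in the following theorem, and the purpose of this article is to give it a simpler proof.

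\begin{thm}[{\cite[Theorem 1.1]{CHS17}}]\label{t-main}
Let $\mathcal{F}$ be a family of irreducible and reversible chains as above, with $\pi_n(|\mu_n/\pi_n|^2)\ra\infty$. For $c>0$ and $n$ large, put
\begin{equation}\label{eq-jtau}
\begin{aligned}
 j_n(c)&=\min\Big\{j\ge 1\ \Big|\ \sum_{i=1}^j|\mu_n(\phi_{n,i})|^2>c\Big\},\\
 \tau_n(c)&=\max_{j\ge j_n(c)}\frac{\log\big(1+\sum_{i=1}^j|\mu_n(\phi_{n,i})|^2\big)}{2\lambda_{n,j}}.
\end{aligned}
\end{equation}
The three conditions below are equivalent.
\begin{itemize}
\item[(1)] $\mathcal{F}$ has an $L^2$-cutoff.
\item[(2)] For some $\delta>0$ and every $c>0$, $T_{n,2}(\mu_n,\delta)\lambda_{n,j_n(c)}\ra\infty$.
\item[(3)] For every $c>0$, $\tau_n(c)\lambda_{n,j_n(c)}\ra\infty$.
\end{itemize}
When they hold, one has, for all $\epsilon,\delta,c>0$,
\begin{align}
 |T_{n,2}(\mu_n,\epsilon)-T_{n,2}(\mu_n,\delta)|&=O\big(1/\lambda_{n,j_n(c)}\big),\label{eq-main1}\\
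 |T_{n,2}(\mu_n,\epsilon)-\tau_n(c)|&=O\Big(\sqrt{\tau_n(c)/\lambda_{n,j_n(c)}}\Big).\label{eq-main2}
\end{align}
\end{thm}

Our starting point is that the function $x\mapsto j_n(x)$ takes the value $i$ on an interval of length $|\mu_n(\phi_{n,i})|^2$. Hence, with $M_n=d_{n,2}(\mu_n,0)^2$, formula (\ref{eq-spectral}) becomes
\begin{equation}\label{eq-idea}
 d_{n,2}(\mu_n,t)^2=\int_0^{M_n}e^{-2t\lambda_{n,j_n(x)}}\,dx.
\end{equation}
Condition (2) says exactly that, at the mixing time, this integrand tends to $0$ pointwise. The integral over $(0,c)$ therefore tends to $0$, while the rest decays in $t$ at rate at least $2\lambda_{n,j_n(c)}$. This gives the cutoff and (\ref{eq-main1}) at once. At time $\tau_n(c)$, the integrand is at most $1/(1+x)$ for $x\ge c$, so slightly later it has an integrable majorant. Together with Markov's inequality, this gives (2)$\Lra$(3) and (\ref{eq-main2}).

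The only earlier proof known to us is that of \cite{CHS17}, whose numbering we quote from the arXiv version. It uses an integration by parts formula (Lemma 2.1), the attainment of a supremum (Lemma 2.6), estimates involving two thresholds and two time increments (Lemma 2.7 and Appendix A), and their conversion into bounds on mixing times (Proposition 2.8). The cutoff and its window are then treated separately, and a further argument shows that the values of $\tau_n$ at two thresholds eventually coincide. These steps are replaced here by (\ref{eq-idea}) and one comparison, Lemma \ref{l-compare}. Our proof uses no result on cutoffs from the literature.

Several ingredients come from earlier work. The reduction to Laplace transforms and the splitting of the spectrum at a threshold are from \cite{CSal10}, and a cutoff time similar to $\tau_n(c)$ appears already in \cite{BLY06}. The easy implication (1)$\Ra$(2) is proved as in \cite{CHS17}. The power integral in Lemma \ref{l-compare} is a continuous form of a Riemann sum used by Barrera and Ycart \cite[proof of Theorem 2.1]{BY14}, who work with the spectral gap and under a growth condition on the weights. The change of variables in (\ref{eq-idea}) is the classical quantile transformation. Our contribution is to observe that, in this variable, bounded convergence makes the discarded terms vanish, and to derive the whole theorem from this observation and Lemma \ref{l-compare}.

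In Section \ref{s-laplace}, we prove the criterion for arbitrary Laplace transforms, which takes no extra effort. In Section \ref{s-chains}, we read off Theorem \ref{t-main} and its discrete time counterpart.

\section{Cutoffs of Laplace transforms}\label{s-laplace}

Let $\mathcal{V}$ be the set of functions $V(u)=\nu((0,u])$, $u>0$, where $\nu$ is a finite Borel measure on $(0,\infty)$. We keep the notation of \cite{CHS17}.

\begin{defn}
For $V\in\mathcal{V}$, $t\ge 0$ and $\epsilon>0$, put
\[
 \cL_V(t)=\int_{(0,\infty)}e^{-tu}\,dV(u),\qquad T_V(\epsilon)=\min\{t\ge 0\mid\cL_V(t)\le\epsilon\},
\]
and, for $0<c<\cL_V(0)$,
\[
 \lambda_V(c)=\inf\{u\mid V(u)>c\},\qquad
 \tau_V(c)=\sup_{u\ge\lambda_V(c)}\frac{\log(1+V(u))}{u}.
\]
A sequence $(\cL_{V_n})_{n=1}^\infty$ with $\cL_{V_n}(0)\ra\infty$ has a \emph{cutoff}, with cutoff time $t_n>0$, if $\cL_{V_n}(at_n)$ tends to $0$ for $a>1$ and to $\infty$ for $0<a<1$.
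\end{defn}

The function $\cL_V$ is continuous and decreases to $0$, so $T_V(\epsilon)>0$ and $\cL_V(T_V(\epsilon))=\epsilon$ whenever $\epsilon<\cL_V(0)$. The functions $\lambda_V$ and $\tau_V$ are positive and finite; the first is non-decreasing and the second is non-increasing. Right-continuity of $V$ and Markov's inequality give, respectively,
\begin{equation}\label{eq-markov}
 V(\lambda_V(c))\ge c,\qquad V(u)\le e^{tu}\cL_V(t).
\end{equation}

The next theorem is \cite[Theorem 2.4]{CHS17}, with the two estimates in a sharper form.

\begin{thm}\label{t-laplace}
For $V_n\in\mathcal{V}$ with $\cL_{V_n}(0)\ra\infty$, the six conditions below are equivalent.
\begin{itemize}
\item[(1)] $(\cL_{V_n})_{n=1}^\infty$ has a cutoff.
\item[(2)] $T_{V_n}(\epsilon)\lambda_{V_n}(c)\ra\infty$ for every $\epsilon>0$ and every $c>0$.
\item[(3)] For some $\epsilon>0$, $T_{V_n}(\epsilon)\lambda_{V_n}(c)\ra\infty$ for every $c>0$.
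\item[(4)] $\tau_{V_n}(c)\lambda_{V_n}(c)\ra\infty$ for every $c>0$.
\item[(5)] $\tau_{V_n}(\widetilde c)\lambda_{V_n}(c)\ra\infty$ for every $\widetilde c>0$ and every $c>0$.
\item[(6)] For some $\widetilde c>0$, $\tau_{V_n}(\widetilde c)\lambda_{V_n}(c)\ra\infty$ for every $c>0$.
\end{itemize}
When they hold, for all $\epsilon,\delta,c>0$, the sequence $\tau_{V_n}(c)$ is a cutoff time and
\begin{gather}
 \limsup_{n\ra\infty}\lambda_{V_n}(c)\,|T_{V_n}(\epsilon)-T_{V_n}(\delta)|\le|\log(\epsilon/\delta)|,\label{eq-window}\\
 \lambda_{V_n}(c)\,|T_{V_n}(\epsilon)-\tau_{V_n}(c)|\le\log\big(\tau_{V_n}(c)\lambda_{V_n}(c)\big)+O(1).\label{eq-location}
\end{gather}
\end{thm}

\begin{rem}
The right side of (\ref{eq-location}) is smaller than the square root stated in \cite{CHS17}, but we claim no novelty for the logarithm. It can also be extracted from \cite[Lemma 2.7(1)]{CHS17}, and corrections of this order appear in \cite{BY14,CSal10,C08}.
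\end{rem}

The proof needs two lemmas about a single transform.

\begin{lem}\label{l-quantile}
Let $V\in\mathcal{V}$ and $0<c<M=\cL_V(0)$. Then $\cL_V(t)=\int_0^Me^{-t\lambda_V(x)}\,dx$ for $t\ge 0$. Consequently, for $0\le s\le t$,
\begin{equation}\label{eq-split}
 \cL_V(t)\le\int_0^ce^{-t\lambda_V(x)}\,dx+e^{-(t-s)\lambda_V(c)}\int_c^Me^{-s\lambda_V(x)}\,dx,
\end{equation}
and the last integral is at most $\cL_V(s)$.
\end{lem}

\begin{proof}
For $0<x<M$ and $u>0$, one has
\[
 x<V(u)\quad\Ra\quad\lambda_V(x)\le u\quad\Ra\quad x\le V(u).
\]
So $\{x\mid\lambda_V(x)\le u\}$ has length $V(u)$, that is, $\lambda_V$ maps Lebesgue measure on $(0,M)$ to $dV$. This proves the identity, and (\ref{eq-split}) follows because $\lambda_V(x)\ge\lambda_V(c)$ for $x\ge c$.
\end{proof}

\begin{lem}\label{l-compare}
Let $V\in\mathcal{V}$, $0<c<M=\cL_V(0)$ and $\kappa=\tau_V(c)\lambda_V(c)$. Then
\begin{align}
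 T_V(\epsilon)\lambda_V(c)&\ge\kappa-\log(1+\epsilon),\quad\forall\epsilon>0,\label{eq-lower}\\
 T_V(c+1)\lambda_V(c)&\le\kappa+1+\log(1+\kappa).\label{eq-upper}
\end{align}
\end{lem}

\begin{proof}
By (\ref{eq-markov}), $1+V(u)\le(1+\epsilon)e^{T_V(\epsilon)u}$. Taking logarithms and dividing by $u\ge\lambda_V(c)$ gives $\tau_V(c)\le T_V(\epsilon)+\log(1+\epsilon)/\lambda_V(c)$, which is (\ref{eq-lower}).

For $c\le x<M$, the choice $u=\lambda_V(x)$ in the definition of $\tau_V(c)$ shows, by (\ref{eq-markov}), that $\tau_V(c)\lambda_V(x)\ge\log(1+x)$. Hence, at time $s=(1+1/\kappa)\tau_V(c)$,
\[
 \int_c^Me^{-s\lambda_V(x)}\,dx\le\int_0^\infty(1+x)^{-1-1/\kappa}\,dx=\kappa.
\]
With $t=s+\log(1+\kappa)/\lambda_V(c)$, inequality (\ref{eq-split}) gives $\cL_V(t)\le c+\kappa/(1+\kappa)$. Thus $T_V(c+1)\le t$, which is (\ref{eq-upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-laplace}]
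Throughout, $n$ is so large that $\cL_{V_n}(0)$ exceeds the constants under consideration.

(1)$\Ra$(2). Let $t_n$ be a cutoff time. By (\ref{eq-markov}), $ce^{-2t_n\lambda_{V_n}(c)}\le\cL_{V_n}(2t_n)\ra 0$, so $t_n\lambda_{V_n}(c)\ra\infty$. Also $T_{V_n}(\epsilon)\ge t_n/2$ for large $n$, since $\cL_{V_n}(t_n/2)\ra\infty$. This proves (2), which contains (3).

(3)$\Ra$(1). Let $t_n=T_{V_n}(\epsilon)$ with $\epsilon$ as in (3). Fix $c,r>0$ and put $w_n=r/\lambda_{V_n}(c)$. By (3), $w_n=o(t_n)$ and, by bounded convergence,
\[
 h_n:=\int_0^ce^{-t_n\lambda_{V_n}(x)}\,dx\ra 0.
\]
Applying (\ref{eq-split}) with $(s,t)=(t_n,t_n+w_n)$ and with $(s,t)=(t_n-w_n,t_n)$, and using $\cL_{V_n}(t_n)=\epsilon$, we obtain for large $n$
\begin{equation}\label{eq-profile}
 \cL_{V_n}(t_n+w_n)\le h_n+\epsilon e^{-r},\qquad
 \cL_{V_n}(t_n-w_n)\ge(\epsilon-h_n)e^{r}.
\end{equation}
As $w_n=o(t_n)$ and $r$ is arbitrary, there is a cutoff with cutoff time $t_n$.

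(2)$\Lra$(4). One direction is (\ref{eq-upper}) and the other is (\ref{eq-lower}).

Now assume the equivalent conditions (1)--(4), so that (\ref{eq-profile}) holds for every $\epsilon>0$. If $r>|\log(\epsilon/\delta)|$, then $\epsilon e^{-r}<\delta<\epsilon e^r$, and (\ref{eq-profile}) gives $|T_{V_n}(\delta)-t_n|\le w_n$ for large $n$. This is (\ref{eq-window}). For $\epsilon=c+1$, (\ref{eq-location}) follows from Lemma \ref{l-compare}, and (\ref{eq-window}) extends it to every $\epsilon$. Dividing (\ref{eq-location}) by $\tau_{V_n}(c)\lambda_{V_n}(c)$ shows that $T_{V_n}(\epsilon)/\tau_{V_n}(c)\ra 1$ for all $\epsilon,c>0$. Hence $\tau_{V_n}(c)$ is a cutoff time, and (2) yields (5), which contains (6).

(6)$\Ra$(2). For $c\le\widetilde c$, one has $\tau_{V_n}(c)\ge\tau_{V_n}(\widetilde c)$, so $T_{V_n}(\epsilon)\lambda_{V_n}(c)\ra\infty$ by (\ref{eq-lower}). The same limit holds for $c>\widetilde c$ because $\lambda_{V_n}$ is non-decreasing.
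\end{proof}

\begin{rem}
The same proof shows that a pre-cutoff implies a cutoff \cite[Theorem 2.2]{CHS17}. Indeed, suppose that $\liminf_n\cL_{V_n}(At_n)>\epsilon>0$ and $\cL_{V_n}(Bt_n)\ra 0$, where $0<A<B$. H\"older's inequality $\cL_V(At)\le\cL_V(0)^{1-A/B}\cL_V(Bt)^{A/B}$ forces $\cL_{V_n}(0)\ra\infty$. The first step above, with $At_n,Bt_n$ in place of $t_n/2,2t_n$, then gives (3).
\end{rem}

\section{Cutoffs of reversible Markov chains}\label{s-chains}

It remains to express the quantities of Section \ref{s-laplace} in terms of the chain.

\subsection{Continuous time chains}

\begin{proof}[Proof of Theorem \ref{t-main}]
Put
\begin{equation}\label{eq-V}
 V_n(u)=\sum_{i\ge 1:\ 2\lambda_{n,i}\le u}|\mu_n(\phi_{n,i})|^2.
\end{equation}
By (\ref{eq-spectral}), $\cL_{V_n}(t)=d_{n,2}(\mu_n,t)^2$. Thus $\cL_{V_n}(0)=\pi_n(|\mu_n/\pi_n|^2)-1\ra\infty$ and $T_{n,2}(\mu_n,\epsilon)=T_{V_n}(\epsilon^2)$. Moreover,
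\begin{equation}\label{eq-dictionary}
 \lambda_{V_n}(c)=2\lambda_{n,j_n(c)},\qquad\tau_{V_n}(c)=\tau_n(c).
\end{equation}
The first identity holds because $V_n(u)>c$ exactly when $u\ge 2\lambda_{n,j_n(c)}$. For the second, $V_n$ is constant between consecutive points $2\lambda_{n,j}$, so the supremum defining $\tau_{V_n}(c)$ may be restricted to these points. Among indices with the same eigenvalue, the last one gives the largest ratio in (\ref{eq-jtau}), and for this index the sum there equals $V_n(2\lambda_{n,j})$.

Conditions (1), (2), (3) of Theorem \ref{t-main} are therefore conditions (1), (3), (4) of Theorem \ref{t-laplace}. The estimate (\ref{eq-main1}) follows from (\ref{eq-window}), and (\ref{eq-main2}) follows from (\ref{eq-location}) since $\log\kappa+O(1)=O(\sqrt\kappa)$ as $\kappa\ra\infty$.
\end{proof}

\begin{rem}
In terms of the chain, (\ref{eq-window}) reads
\[
 \limsup_{n\ra\infty}\lambda_{n,j_n(c)}\,|T_{n,2}(\mu_n,\epsilon)-T_{n,2}(\mu_n,\delta)|\le|\log(\epsilon/\delta)|.
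\]
The constant is optimal. A chain on $n$ states that starts from a point and jumps at rate $1$ to a uniform state has $\lambda_{n,i}=1$ for $i\ge 1$ and $d_{n,2}(\mu_n,t)=\sqrt{n-1}\,e^{-t}$, so equality holds.
\end{rem}

\subsection{Discrete time chains}

For completeness, we also recover \cite[Theorem 3.3]{CHS17}. Let $\mathcal{F}=(\mu_n,\mathcal{S}_n,K_n,\pi_n)_{n=1}^\infty$ be a family of irreducible and reversible finite chains whose transition matrices $K_n$ have eigenvalues ordered by $1=\beta_{n,0}>|\beta_{n,1}|\ge|\beta_{n,2}|\ge\cdots$. The distance and the mixing time are defined with $K_n^m$ in place of $e^{tL_n}$, for integers $m\ge 0$. In (\ref{eq-cutoff}), $at_n$ is rounded up for $a>1$ and down for $a<1$. In (\ref{eq-jtau}), we take $\lambda_{n,i}=-\log|\beta_{n,i}|\in(0,\infty]$ and $1/\infty=0$.

\begin{thm}
Suppose that $\pi_n(|\mu_nK_n/\pi_n|^2)\ra\infty$, and that either $T_{n,2}(\mu_n,\epsilon_0)\ra\infty$ for some $\epsilon_0>0$ or $\tau_n(c_0)\ra\infty$ for some $c_0>0$. Then the $L^2$-cutoff of $\mathcal{F}$ is equivalent to each of conditions \textnormal{(2)--(6)} of Theorem \ref{t-laplace}, written with $T_{n,2}(\mu_n,\cdot)$, $\lambda_{n,j_n(\cdot)}$ and $\tau_n(\cdot)$. In that case, $\tau_n(c)$ is a cutoff time for every $c>0$, and \textnormal{(\ref{eq-main1})--(\ref{eq-main2})} hold with $O(1)$ added to their right sides.
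\end{thm}

\begin{proof}
Define $V_n$ by (\ref{eq-V}), to which the zero eigenvalues of $K_n$ do not contribute. The eigenvector expansion gives $d_{n,2}(\mu_n,m)^2=\cL_{V_n}(m)$ for integers $m\ge 1$. Hence $\cL_{V_n}(0)\ge\cL_{V_n}(1)\ra\infty$ and, for large $n$, (\ref{eq-dictionary}) holds and $T_{n,2}(\mu_n,\epsilon)=\lceil T_{V_n}(\epsilon^2)\rceil$.

There is $\eta>0$ with $T_{V_n}(\eta)\ra\infty$. Under the first alternative, take $\eta=\epsilon_0^2$. Under the second, any $\eta\in(0,c_0)$ will do, because (\ref{eq-lower}) and $\tau_{V_n}(c_0)\lambda_{V_n}(c_0)\ge\log(1+c_0)$ give
\[
 T_{V_n}(\eta)\ge\Big(1-\frac{\log(1+\eta)}{\log(1+c_0)}\Big)\tau_n(c_0).
\]
A cutoff time $t_n$, either for $\mathcal{F}$ or for $(\cL_{V_n})_{n=1}^\infty$, satisfies $2t_n+1\ge T_{V_n}(\eta)$ for large $n$, and so tends to infinity. Rounding is then immaterial, and the two notions of cutoff and of cutoff time coincide. Finally, $T_{V_n}(\epsilon^2)\ge 1$ for large $n$, so $T_{n,2}(\mu_n,\epsilon)$ and $T_{V_n}(\epsilon^2)$ differ by at most $1$ and have ratio in $[1,2]$. All assertions now follow from Theorem \ref{t-laplace}.
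\end{proof}

\end{document}
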